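\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Hamiltonian isotopy of flexible Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

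\begin{document}
\maketitle

\begin{abstract}
Eliashberg, Ganatra and Lazarev classified flexible Lagrangians up to symplectomorphism and asked whether formally isotopic ones are Hamiltonian isotopic. We prove that they are for all flexible fillings which can be homotoped into the boundary of the ambient manifold. This includes every flexible Lagrangian in a subcritical Weinstein domain. The same holds for flexible cobordisms in the symplectization of the standard sphere. For the remaining fillings we obtain an isotopy only after taking the product with a circle. We also show that for semi-flexible discs uniqueness fails even up to symplectomorphism.
\end{abstract}

\section{Flexible Lagrangians and Liouville automorphisms}\label{sec:setup}

The subject of this paper is the uniqueness half of the $h$-principle for flexible Lagrangians. By \cite[Theorem 4.2]{EGL}, the formal class of a flexible Lagrangian in a Weinstein cobordism $W$ determines it up to a symplectomorphism of $W$. Whether it also determines the Hamiltonian isotopy class is asked in \cite[Remark 4.3]{EGL}. Our main result, Theorem~\ref{thm:main}, says that it does, provided that the Lagrangian has no negative end and is homotopic into $\p_+W$. The homotopy condition always holds in subcritical domains, such as the ball, and in symplectizations. We then treat arbitrary negative ends in the symplectization of the sphere (Theorem~\ref{thm:sphere}), drop the homotopy condition at the cost of a circle factor (Theorem~\ref{thm:spin}), and answer the uniqueness problem for semi-flexible Lagrangians in the negative (Theorem~\ref{thm:semi}). We do not settle the question in full; what remains is Problem~\ref{prob:essential}.

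\medskip
Throughout, $n\geq3$ and $W$ is a compact connected Weinstein cobordism of dimension $2n$, see \cite{CE12}, with Liouville form $\lambda$, symplectic form $\om=d\lambda$ and Liouville field $X$. The negative boundary may be empty. The positive boundary is a closed contact manifold $(Y,\xi)$. We fix a collar $[0,1]\times Y\subset W$ on which $X=\p/\p s$; it continues as $[0,\infty)\times Y$ in the completion $\wh W$. We call $W$ \emph{flexible} if it is Weinstein homotopic to a composition of elementary cobordisms whose index $n$ handles are attached along loose Legendrian links. Weinstein homotopies are fixed near $\p_-W$. As in \cite{EGL}, auxiliary cobordisms may have corners. They are then products near their vertical boundary, and homotopies are fixed there too.

A \emph{Lagrangian cobordism} is an embedding $f:(L,\p_-L,\p_+L)\to(W,\p_-W,\p_+W)$ of a compact $n$-manifold, tangent to $X$ near $\p L$, such that $f^*\lambda$ has a primitive which is constant near $\p_-L$ and constant near $\p_+L$. It is a \emph{filling} if $\p_-L=\varnothing$ and every component of $L$ has non-empty boundary. We identify $f$ with its cylindrical completion, and often $L$ with $f(L)$. We write $f_0\sim f_1$ if $f_0$ and $f_1$ are joined by a path of Lagrangian cobordisms which is fixed at the negative end. Such a path is induced by a Hamiltonian isotopy of $\wh W$ preserving $X$ at infinity, so this is \emph{Hamiltonian isotopy} in the sense of \cite{EGL}. The Legendrian $\p_+L$ is allowed to move.

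A \emph{formal} Lagrangian cobordism is a smooth embedding $f$ together with a homotopy of injective homomorphisms $TL\to TW$ from $df$ to a Lagrangian one.\footnote{In \cite{EGL} the homotopy is also required to respect the boundary. This does not change the homotopy type of the space of such homotopies, since unitary $n$-frames and real $n$-frames in $\C^n$ both fiber over the sphere $S^{2n-1}$ of last vectors.} Formal isotopies are fixed near $\p_-L$.

\begin{definition}[\cite{EGL}]\label{def:flex}
A Lagrangian cobordism $L\subset W$ is \emph{flexible} if there is a Weinstein homotopy, during which $L$ stays a Lagrangian cobordism, to a structure of the following kind. A tubular neighborhood $A$ of $L$ carries the canonical Weinstein structure of $T^*L$, and the closure of $W\setminus A$ is a flexible cobordism with corners.
\end{definition}

Thus $W$ is built from $T^*L$ by attaching subcritical handles, and index $n$ handles along links which are loose in the complement of $L$. The canonical structure involves an auxiliary Morse function on $L$, which we fix. For a filling we choose it without local maxima, so that $T^*L$ is subcritical. In particular, a cobordism containing a flexible filling is flexible.

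We will use three known $h$-principles.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm\cite[Theorem 4.2(i)]{EGL}} In a flexible cobordism, possibly with corners, every formal filling is formally isotopic to a flexible one.
\item {\rm\cite[Theorem 14.3]{CE12}} Let $\lambda^0,\lambda^1$ be the Liouville forms of two flexible structures on a $2n$-dimensional cobordism, possibly with corners, which agree near the negative and vertical boundary. Let $\eta_t$ be a path of non-degenerate $2$-forms from $d\lambda^0$ to $d\lambda^1$ which is constant there. Then the two structures are joined by a Weinstein homotopy $\lambda_t$ such that the path $d\lambda_t$ is homotopic to $\eta_t$, relative to its endpoints and to that part of the boundary.
\item {\rm(Gromov \cite{Gr86}, Murphy \cite{Mu12}; see \cite[Chapter 7]{CE12})} Let $e_0,e_1$ be proper isotropic embeddings of a connected manifold $E$ into a contact manifold of dimension $2n-1$. Suppose that $\dim E<n-1$, or that both are loose Legendrian embeddings. Then any compactly supported formal isotropic isotopy from $e_0$ to $e_1$ is homotopic, with fixed endpoints and compact support, to a genuine isotropic isotopy.
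\end{enumerate}
\end{theorem}

The Morse homotopy which enters the statement of (ii) in \cite{CE12} is supplied by the two-index theorem, see Chapter 9 there. The version with corners is the one used in \cite{EGL}. Lazarev \cite{La18} extended (i) to arbitrary Weinstein domains, with regular Lagrangians in place of flexible ones; these are not unique in their formal class.

A \emph{Liouville automorphism} is a diffeomorphism $\Phi$ of $\wh W$ which is the identity at the negative end and such that $\Phi^*\lambda-\lambda$ is exact and has compact support. At the positive end it coincides with the lift $\wh\psi$ to the symplectization of a contactomorphism $\psi$ of $Y$, which we denote by $\p\Phi$.

A \emph{formal contactomorphism} of $Y$ is a pair $(h,G^s)$, where $h$ is a diffeomorphism and $G^s$, $s\in[0,1]$, is a homotopy of bundle isomorphisms covering $h$, such that $G^0=dh$ and $G^1$ preserves $\xi$ with its coorientation and conformal symplectic structure. These pairs form a group $\cF$ containing the genuine contactomorphisms. We say that $\psi$ is \emph{formally trivial} if it lies in the identity component of $\cF$. Equivalently, there is a diffeotopy $\psi_t$ from $\Id$ to $\psi$ for which the loop of almost contact structures $\psi_t^*\xi$ is contractible.

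The next statement is the uniqueness theorem of \cite{EGL} with an additional conclusion about $\p\Phi$. We follow the proof given there and keep track of the $2$-forms.

\begin{prop}\label{prop:auto}
Let $f_0,f_1$ be formally isotopic flexible Lagrangian cobordisms in $W$. Then there is a Liouville automorphism $\Phi$ such that $\Phi\circ f_0\sim f_1$ and $\p\Phi$ is formally trivial.
\end{prop}

\begin{proof}
Identify $L$ with $f_0(L)$. Let $\cN$ be the space of non-degenerate $2$-forms on $W$ which equal $\om$ near $\p_-W$, and let $\cN_L\subset\cN$ consist of those for which $L$ is Lagrangian. Call a Liouville homotopy \emph{admissible} if $L$ stays a Lagrangian cobordism during it.

Extend the smooth isotopy underlying the formal one to a diffeotopy $h_t$ of $W$, so that $h_1\circ f_0=f_1$. By homotopy lifting, the homomorphisms of the formal isotopy can be written as $dh_t\circ B_t^s|_{TL}$, where $B^s_t$ are automorphisms of the bundle $TW$ with $B^0_t=B^s_0=B^s_1=\Id$. The forms $(B^s_t)^*h_t^*\om$ deform the path $h_t^*\om$, with fixed endpoints, to a path in $\cN_L$.

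By flexibility, admissible homotopies lead from $\lambda$ and $h_1^*\lambda$ to forms $\lambda^0$ and $\lambda^1$ as in Definition~\ref{def:flex}, with tubular neighborhoods $\tau_0,\tau_1:A\to W$. Concatenation gives a path $\eta_t$ in $\cN_L$ from $d\lambda^0$ to $d\lambda^1$. Each $\eta_t$ identifies the normal bundle of $L$ with $T^*L$. By uniqueness of tubular neighborhoods there is a diffeotopy $k_t$, fixed on $L$, such that $k_1\circ\tau_0=\tau_1$ and all the forms $k_t^*\eta_t$ induce the same identification. The homotopy $k_t^*\lambda^1$ is admissible, so we may replace $\lambda^1$ by $k_1^*\lambda^1$ and $\eta_t$ by $k_t^*\eta_t$. At a point of $L$, the forms which induce a given identification make up a convex set. Hence after a further deformation $\eta_t$ is constant near $\tau_0(A)$. Now Theorem~\ref{thm:known}(ii), applied to the complement of $\tau_0(A)$, joins $\lambda^0$ to $\lambda^1$. Altogether we obtain an admissible homotopy $\lambda_t$ from $\lambda$ to $h_1^*\lambda$ such that
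\begin{equation}\label{eq:paths}
\text{the paths $d\lambda_t$ and $h_t^*\om$ are homotopic in $\cN$ with fixed endpoints.}
\end{equation}

Moser's method \cite[Proposition 11.8]{CE12} gives a diffeotopy $m_t$ of $\wh W$ with $m_t^*\lambda_t-\lambda$ exact and compactly supported. At infinity it covers a diffeotopy $\mu_t$ of $Y$ which pulls $\ker(\lambda_t|_Y)$ back to $\xi$. Put $\Phi=h_1\circ m_1$. By admissibility, $m_t^{-1}\circ f_0$ is a path of Lagrangian cobordisms for $\lambda$. Therefore $\Phi\circ f_0\sim\Phi\circ m_1^{-1}\circ f_0=f_1$.

Finally, $\psi_t=h_t|_Y\circ\mu_t$ joins $\Id$ to $\p\Phi$. A form in $\cN$ induces an almost contact structure on $Y$, up to a contractible choice. So by \eqref{eq:paths} the loop $\psi_t^*\xi$ is homotopic to the constant loop $\mu_t^*\ker(\lambda_t|_Y)$.
\end{proof}

It is not known whether such a $\Phi$ is isotopic to the identity through Liouville automorphisms. We will avoid this question by making $\Phi$ the identity only on a region large enough to contain the Lagrangian.

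\section{Inessential Lagrangians}\label{sec:inessential}

\begin{definition}
A genuine or formal filling $f:(L,\p L)\to(W,Y)$ is \emph{inessential} if it is homotopic, as a map of pairs, to a map with image in $Y$. Otherwise it is \emph{essential}.
\end{definition}

Turned upside down, $W$ is obtained from the collar of $Y$ by attaching handles of index $\geq n$. So the pair $(W,Y)$ is $(n-1)$-connected, $Y$ is connected, and $\pi_1Y=\pi_1W$. For each component $L'$ of $L$ there is therefore just one obstruction to being inessential. It is a class
\[
o(L')\in H^n\big(L',\p L';\pi_n(W,Y)\big)\cong\pi_n(W,Y)\otimes_{\Z[\pi_1L']}\Z^w,
\]
where $\Z^w$ is the orientation module of $L'$. If $W$ is subcritical then $\pi_n(W,Y)=0$, and all fillings are inessential. If $W$ is simply connected then, by the Hurewicz theorem, $o(L')$ is the fundamental class $[L']\in H_n(W,Y)$. Here the coefficients are $\Z$ for orientable $L'$ and $\Z/2$ otherwise.

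By an \emph{$(n-1)$-complex} in $Y$ we mean a compact union of finitely many disjoint submanifolds of dimension $\leq n-1$, in which those of dimension $<n-1$ form a compact set.

\begin{lemma}\label{lm:compress}
Let $K^*\subset Y$ be an $(n-1)$-complex. Every inessential filling is smoothly isotopic, with boundary moving in $Y$, to an embedding into $(0,1]\times(Y\setminus K^*)$.
\end{lemma}

\begin{proof}
Attach the handles of $W$ to the collar in order of increasing index, and let $W_n$ be the union of the collar and the $n$-handles. By general position we may assume that $L$ lies in $W_n$ and is transverse to the co-cores of these handles. For a component $L'$, count the intersection points with signs and with elements of $\pi_1W$. This gives a class $c\in\pi_n(W_n,Y)\otimes_{\Z[\pi_1L']}\Z^w$ which maps to $o(L')=0$. The module $\pi_n(W,Y)$ is the quotient of the free module $\pi_n(W_n,Y)$ by the attaching spheres of the $(n+1)$-handles. Hence $c$ is a sum of translates of these spheres, with signs. Sliding $L'$ over an $(n+1)$-handle along a generic arc adds to $c$ any such term, so we can arrange that $c=0$.

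The intersection points now fall into pairs with opposite signs and contractible Whitney circles. As $n\geq3$, generic Whitney discs are embedded and their interiors miss $L$ and the co-cores. The Whitney trick makes $L$ disjoint from the co-cores, and $L$ can then be pushed into the collar.

In general position $\p L$ misses $K^*$, and $L$ meets $[0,1]\times K^*$ transversely in finitely many points, all lying over $(n-1)$-dimensional strata. Join such a point to $\p L$ by an arc in $L$, and to $1\times K^*$ by a vertical segment. The collar deformation retracts to $1\times Y$, so these two arcs, together with an arc in $1\times Y$, bound a triangle. A generic triangle is embedded and meets $L$ and $[0,1]\times K^*$ only along the first two sides. Pushing $L$ across it moves the intersection point out through the boundary. There is no framing obstruction, because the third side is free. We remove all the points in this way.
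\end{proof}

\section{Loose handlebodies}\label{sec:handlebodies}

Let $(\Sigma,\beta)$ be a Weinstein domain of dimension $2n-2$ with Liouville field $Z$. We assume that no trajectory runs from a critical point of index $n-1$ to another critical point; this holds after a generic perturbation. The skeleton of $\Sigma$ is the union of the stable manifolds $E_1,\dots,E_m$, which we order by critical value. Each $K_j=E_1\cup\dots\cup E_j$ is compact, and the cells of dimension $n-1$ are open in $K=K_m$.

A \emph{handlebody} $N\subset Y$ is the image of a contact embedding of $(\Sigma\times[-\eps,\eps],\,dz+\beta)$. Its \emph{core} is $K=K\times0$, and the cells $E_j$ are isotropic in $Y$. The contact vector field $-z\,\p/\p z-Z$ on $N$ extends to $Y$. Its flow $c_t$ carries $N$, for large $t$, into any given neighborhood of $K$. We call $N$ \emph{loose} if every cell $E_j$ of dimension $n-1$ has a loose chart in $Y$ disjoint from $K\setminus E_j$.

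Loose skeleta appear in \cite{El17} and in the work of Courte and Massot \cite{CM18}. The idea of making a contactomorphism the identity near a loose skeleton, and then conjugating by a contraction, comes from \cite{CM18}, where it is used to study the identity component of the contactomorphism group.

\begin{lemma}\label{lm:handlebody}
There are a loose handlebody $N\subset Y$ and an $(n-1)$-complex $K^*\subset Y$ such that every compact subset of $Y\setminus K^*$ can be moved into $\Int N$ by a diffeotopy of $Y$.
\end{lemma}

\begin{proof}
By Giroux's theorem \cite{Gi02}, see also \cite{HH19}, $\xi$ is supported by an open book with Weinstein pages. Thickening one page by the Reeb flow gives a handlebody, with core $K'$. Let $K^*$ be the skeleton of another page. Smoothly, $Y$ is the union of the thickenings of these two pages. So any compact subset of $Y\setminus K^*$ can be moved into any neighborhood of $K'$.

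Stabilize each $(n-1)$-cell of $K'$ inside a small ball which misses the other cells, see \cite[Proposition 2.1]{EM13}. The result is $K=h(K')$, where $h$ is a diffeomorphism isotopic to the identity and supported in the balls, and the new cells are Legendrian with loose charts in these balls. By the Legendrian neighborhood theorem, $h|_{K'}$ extends to a contact embedding of a neighborhood of $K'$. Precomposing it with $c_t$ for large $t$, we obtain a loose handlebody $N$ with core $K$. To move a compact subset of $Y\setminus K^*$ into $\Int N$, first move it into the neighborhood $h^{-1}(\Int N)$ of $K'$ and then apply $h$.
\end{proof}

\begin{prop}\label{prop:identity}
Let $N\subset Y$ be a loose handlebody. Every formally trivial contactomorphism $\psi$ of $Y$ is contact isotopic to one which is the identity on $N$.
\end{prop}

\begin{proof}
It suffices to make $\psi$ the identity near $K$, for then $c_t^{-1}\psi c_t$ is the identity on $N$ when $t$ is large. Let $\cF_j\subset\cF$ be the subgroup of formal contactomorphisms which are the identity near $K_j$, with $\cF_0=\cF$. We show by induction on $j$ that $\psi$ can be changed by a contact isotopy so as to lie in the identity component of $\cF_j$. For $j=0$ this is the hypothesis.

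Let $(h_t,G_t^s)$ be a path in $\cF_{j-1}$ from $\Id$ to $\psi$, and put $E=E_j$. This cell is properly embedded in $Y\setminus K_{j-1}$. All deformations below have compact support in that manifold.

\emph{The cell.} The path restricts to a compactly supported formal isotropic isotopy from the inclusion of $E$ to $\psi|_E$. If $\dim E=n-1$, then $E$ is loose in $Y\setminus K_{j-1}$. So is $\psi(E)$, because $\psi$ fixes $K_{j-1}$. By Theorem~\ref{thm:known}(iii) the formal isotopy is homotopic to a genuine one, which extends to a contact isotopy $g_t$. Replace $\psi$ by $g_1^{-1}\psi$, and the path by $g_t^{-1}\cdot(h_t,G_t^s)$. Then $\psi|_E=\Id$, and the path restricts to a contractible loop of formal isotropic embeddings of $E$. Restriction to $E$ has the homotopy lifting property, so we can deform the path until $h_t|_E=\Id$ and $G^s_t|_{TE}=\Id$ for all $s,t$.

\emph{The normal directions.} Consider two groups, both consisting of elements which are the identity outside a compact part of $E$. The first consists of germs along $E$ of contactomorphisms fixing $E$ pointwise. The second consists of automorphisms of $TY|_E$ which fix $TE$ and preserve the contact data. The differential is a weak homotopy equivalence from the first group to the second. Indeed, by the isotropic neighborhood theorem with parameters, both reduce to the group of unitary automorphisms of the symplectic normal bundle of $E$.

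Now $G^1_t|_E$ is a path in the second group from $\Id$ to $d\psi|_E$. It is therefore homotopic, with fixed endpoints, to the differential of a path of germs from $\Id$ to $\psi$. Extend these germs to a contact isotopy by cutting off the contact Hamiltonian, and compose with its inverse as before. Then $\psi$ is the identity near $E$ and the loop $G^1_t|_E$ is contractible. Deforming the path again, we get $G^1_t|_E=\Id$.

\emph{The path.} The family $G^s_t|_E$ is now a contraction of the loop $dh_t|_E$ among automorphisms of $TY|_E$ fixing $TE$. By uniqueness of tubular neighborhoods, with parameters, the path $(h_t,G^s_t)$ can be deformed with fixed endpoints so as to be the identity near $E$. It then lies in $\cF_j$.
\end{proof}

\begin{corollary}\label{cor:fix}
Let $N$ be a loose handlebody and $f$ a filling, not necessarily flexible, with image in $[0,\infty)\times N$. Then $\Phi\circ f\sim f$ for every Liouville automorphism $\Phi$ such that $\p\Phi$ is formally trivial.
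\end{corollary}

\begin{proof}
Let $\psi_t$ be a contact isotopy with $\psi_0=\p\Phi$ and $\psi_1|_N=\Id$. The lifts $\wh\psi_t$ change the coordinate $s$ by a bounded amount. Use the Liouville flow to translate $f$ upwards so far that $\Phi=\wh\psi_0$ on its image and all $\wh\psi_t\circ f$ lie in $[0,\infty)\times Y$. This does not change the Hamiltonian isotopy class of $f$ or of $\Phi\circ f$. Then $\Phi\circ f=\wh\psi_0\circ f\sim\wh\psi_1\circ f=f$.
\end{proof}

\section{Hamiltonian classification of flexible fillings}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $W$ be a Weinstein cobordism of dimension $2n\geq6$, and let $f_0:L\to W$ be an inessential flexible filling.
\begin{enumerate}
\item {\em (Uniqueness)} Every flexible filling $f_1$ which is formally isotopic to $f_0$ is Hamiltonian isotopic to $f_0$.
\item {\em (Displacement)} The filling $f_0$ is Hamiltonian isotopic to a filling contained in the collar of $\p_+W$. In particular, it can be displaced from the skeleton of $W$.
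\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The closest earlier result is \cite[Proposition 6.6]{EGL}, which treats discs that are smoothly isotopic into the boundary; see Remark~\ref{rem:semi}. In Theorem~\ref{thm:main} the manifold $L$ is arbitrary, and may be disconnected or non-orientable.
\item The hypothesis is necessary for displacement, since a filling which misses the skeleton is inessential.
\item The isotopy moves $\p L$. We make no claim about isotopies with fixed boundary.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W$ contains a flexible filling, it is flexible. A Weinstein homotopy does not affect the statement, by Moser's method. So we may assume that the part of $W$ below the collar is a composition of elementary flexible cobordisms.

Choose $N$ and $K^*$ as in Lemma~\ref{lm:handlebody}. By Lemmas~\ref{lm:compress} and \ref{lm:handlebody}, $f_0$ is smoothly isotopic to an embedding into $(0,1]\times\Int N$. The formal Lagrangian structure can be carried along this isotopy. We apply Theorem~\ref{thm:known}(i) in the trivial cobordism with corners $[0,1]\times N$. This gives a filling $f$ which is flexible in $[0,1]\times N$ and formally isotopic in $W$ to $f_0$, hence also to $f_1$.

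The filling $f$ is flexible in $W$ as well. Indeed, the Weinstein homotopy of Definition~\ref{def:flex} is fixed near the negative and vertical boundary of $[0,1]\times N$, so it extends to $W$ as the constant homotopy. In the resulting structure the complement of $A$ consists of the flexible handles of $W$ below the collar, followed by the flexible handles in $[0,1]\times N$.

By Proposition~\ref{prop:auto} there are Liouville automorphisms $\Phi_0,\Phi_1$ with $\Phi_i\circ f\sim f_i$ and $\p\Phi_i$ formally trivial. By Corollary~\ref{cor:fix}, $\Phi_i\circ f\sim f$. Thus $f_0\sim f\sim f_1$, which proves both parts.
\end{proof}

Combining this with Theorem~\ref{thm:known}(i) and the description of the obstruction in Section~\ref{sec:inessential}, we obtain a complete classification in the following cases.

\begin{corollary}\label{cor:bijection}
Suppose that $W$ is subcritical, for instance the standard ball or a trivial cobordism $[0,1]\times Y$ over any closed contact manifold. Alternatively, suppose that $W$ is flexible and simply connected with $H_n(W,\p_+W;\Z)=0$. Then Hamiltonian isotopy classes of flexible fillings in $W$ correspond bijectively to formal isotopy classes of formal fillings.
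\end{corollary}

\begin{corollary}\label{cor:legendrian}
The boundary of an inessential flexible filling is determined up to Legendrian isotopy by the formal class of the filling.
\end{corollary}

A statement of this kind is attributed to \cite{EGL} in \cite{Yi26}, but the theorem proved in \cite{EGL} provides only a contactomorphism between the two Legendrians. For the special class of Legendrian doubles, see \cite{CoEk17,Yi26}.

\section{Cobordisms in the symplectization of the sphere}\label{sec:sphere}

A Lagrangian with a negative end cannot be pushed towards the positive end. In the symplectization of the standard contact sphere $S=S^{2n-1}$ it can instead be contracted towards a line.

\begin{theorem}\label{thm:sphere}
Let $f_0,f_1$ be flexible Lagrangian cobordisms in $[0,1]\times S$ which agree near $\p_-L$ and are formally isotopic relative to it. Then they are Hamiltonian isotopic relative to the negative end.
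\end{theorem}

No condition is imposed on the Legendrian $\p_-L$. The theorem follows from Proposition~\ref{prop:auto} and the next lemma.

\begin{lemma}
For every Lagrangian cobordism $f$ and every Liouville automorphism $\Phi$ of $\R\times S$ we have $\Phi\circ f\sim f$.
\end{lemma}

\begin{proof}
The projection of $f(L)$ to $S$ is compact and has measure zero, so it misses a point. The complement of that point is the standard contact $\R^{2n-1}$. Cutting off its contraction to the origin $p$, we get a contact flow $c_t$ on $S$ which carries the projection of $f(L)$ into any neighborhood of $p$.

We claim that $\Phi$ is joined, through Liouville automorphisms, to some $\Phi'$ which is the identity on $\R\times O$ for a neighborhood $O$ of $p$. Granting this, $\wh c_t^{\,-1}\circ\Phi'\circ\wh c_t\circ f$ is a path of Lagrangian cobordisms, fixed at the negative end. It starts at $\Phi'\circ f$ and equals $f$ for large $t$. This proves the lemma.

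To prove the claim, put $\ell=\R\times p$. By the contact disc theorem \cite{Ge08}, a contact isotopy makes $\p\Phi$ the identity near $p$. Lift this isotopy to $\R\times S$ and cut it off near $-\infty$. We may thus assume that $\Phi$ is the identity near both ends of $\ell$.

The ambient manifold is simply connected and has dimension $\geq6$, so $\Phi|_\ell$ is isotopic to the inclusion with fixed ends. Any isotopy of lines is isotropic. It therefore extends to a Hamiltonian isotopy whose Hamiltonian is zero near $-\infty$ and constant near $+\infty$. So we may also assume that $\Phi|_\ell=\Id$.

The action of $d\Phi$ on the symplectic normal bundle of $\ell$ now defines a class in $\pi_1U(n-1)=\Z$. Take the loop of rotations of $S\subset\C^n$ in a complex line orthogonal to $p$, lift it, and cut off its Hamiltonian by a function of $s$ near $-\infty$. The resulting isotopy fixes $\ell$ and ends at an automorphism which is the identity at both ends and whose class is a generator. Composing $\Phi$ with a power of it, we make the class zero. By the isotropic neighborhood theorem, a compactly supported Hamiltonian isotopy then makes $\Phi$ the identity near $\ell$. Since $\Phi$ is cylindrical at both ends, it is the identity on some $\R\times O$.
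\end{proof}

\section{Essential Lagrangians}\label{sec:essential}

An essential filling meets the skeleton in every smooth position, so the argument of Section~\ref{sec:main} does not apply to it. The obstruction disappears after multiplying by the zero section of $T^*S^1$.

\begin{theorem}\label{thm:spin}
Let $L_0,L_1$ be any two formally isotopic flexible fillings in a Weinstein domain $W$. Then $L_0\times S^1$ and $L_1\times S^1$ are Hamiltonian isotopic in $W\times T^*S^1$.
\end{theorem}

\begin{proof}
We regard the product as the domain $W\times D^*S^1$ with rounded corners. The two fillings are formally isotopic. They are inessential, because translation along the fibers of $D^*S^1$ carries them into $W\times\p D^*S^1$. By Theorem~\ref{thm:main} it remains to show that $L\times S^1$ is flexible whenever $L$ is. This is the product argument of Murphy and Siegel \cite[Proposition 3.7]{MS15}, compare \cite[Proposition 3.3]{EGL}.

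Give $W$ a structure as in Definition~\ref{def:flex}, with distinct critical values. Give $T^*S^1$ the Liouville form $\mu=p\,dq+d(p\,g)$, where $g=\frac12\sin q$. Its Liouville field is tangent to the zero section and has two zeroes $b_0,b_1$, of index $0$ and $1$. Choose a Lyapunov function for it whose two critical values are very close. In the product structure the critical points on $L\times S^1$ come first and form $T^*(L\times S^1)$. The remaining critical points of index $n+1$ are the pairs $(a,b_1)$, where $a\notin L$ has index $n$.

Let $(Y_a,\alpha)$ be a level set of $W$ just below $a$. Let $\Gamma\subset Y_a$ be the attaching sphere of $a$, and $U$ a loose chart for $\Gamma$ disjoint from $L$. The hypersurface $Y_a\times T^*S^1$ is transverse to the Liouville field and has contact form $\alpha+\mu$. The Reeb flow of $\alpha$ for time $p\,g$ identifies this form with $\alpha+p\,dq$ and fixes $\{p=0\}$. In these coordinates the stable manifold of $(a,b_1)$ meets the hypersurface in $\Gamma\times(S^1\setminus b_0)$.

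For an interval $J\subset S^1\setminus b_0$, the set $U\times T^*J$ misses $L\times S^1$. It contains a loose chart for $\Gamma\times J$, because the fibers of $T^*J$ are unbounded. No trajectory through it ends at $(a,b_0)$. Hence the Liouville flow carries this chart to the level set just below $(a,b_1)$. So the attaching sphere of $(a,b_1)$ is loose in the complement of $L\times S^1$.
\end{proof}

Without the extra factor we have not been able to decide the question.

\begin{problem}\label{prob:essential}
Are formally isotopic essential flexible fillings Hamiltonian isotopic? The first case is the co-core disc in the flexible structure on $T^*S^n$. The same question is open for Lagrangians with a negative end in a general Weinstein cobordism.
\end{problem}

\section{A semi-flexible example}\label{sec:semi}

A Lagrangian is \emph{semi-flexible} \cite[Section 6]{EGL} if it is flexible in a cobordism which is glued on top of an arbitrary Weinstein cobordism. The co-core of a handle attached along a loose sphere is an example. A special case is the \emph{small} disc: the co-core of the $n$-handle in a cancelling pair of handles of index $n-1$ and $n$, attached inside a Darboux ball of $Y$. Problem 6.5 of \cite{EGL} asks whether semi-flexible Lagrangians are determined up to symplectomorphism by formal data. They are not, even when they are inessential. So Theorem~\ref{thm:main} does not extend to this class.

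\begin{theorem}\label{thm:semi}
For every $n\geq3$ there are a $2n$-dimensional Weinstein domain $W$, homotopy equivalent to $S^n$, and a semi-flexible disc $C\subset W$ with the following properties. The disc $C$ is formally isotopic to the small disc $D$, but no symplectomorphism of $\wh W$ takes the completion of $C$ to that of $D$.
\end{theorem}

\begin{proof}
Let $M=S^1\times S^{n-1}$, with angular coordinate $\theta$ on $S^1$. Fix $q_0\in S^{n-1}$ and let $P_0\cong S^1\times D^n$ be the part of $D^*M$ over $S^1\times q_0$. A unit covector $p_0\in T^*_{q_0}S^{n-1}$ gives an isotropic circle $\gamma=S^1\times(q_0,p_0)\subset\p P_0$. Attach a Weinstein $2$-handle to $D^*M$ along $\gamma$ and call the result $W'$. The Grassmannian of oriented $(n-1)$-planes in $\R^{2n-2}$ is simply connected, so the normal bundle of $\gamma$ in $\p P_0$ extends over the core of the handle. Thus $P_0$ extends, by a $2$-handle which cancels its $1$-handle, to a properly embedded disc $P\cong D^{n+1}$ in $W'$.

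The covectors $d\theta$ over $\{\theta=0\}$ form a Legendrian sphere which misses $\gamma$ and meets $\p P$ transversely in one point. Stabilize it away from $\p P$ to get a loose sphere $\Gamma\subset\p W'$. Let $W$ be obtained from $W'$ by attaching a handle along $\Gamma$, and let $C$ be its co-core. Up to homotopy, $W$ is $M$ with cells attached along its two factors, so $W\simeq S^n$.

The sphere $\p P$ is the union of a parallel copy of $C$, centered at $\Gamma\cap\p P$, and a disc in $\p W$. So $P$ gives a smooth isotopy of $C$ to a disc in $\p W$. The same is true of $D$, with the co-core of the $(n-1)$-handle in the role of $P$. Any two $n$-discs in $\p W$ are isotopic, so $C$ and $D$ are smoothly isotopic. The space of formal Lagrangian structures on an embedded disc is connected, because $U(n)$ is connected and the Stiefel manifold of $n$-frames in $\R^{2n}$ is simply connected. Hence $C$ and $D$ are formally isotopic.

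From now on the coefficients are $\Z/2$. The complement of the completion of $C$ is $\wh{W'}$. It contains the closed exact Lagrangian $M$, and the class dual to $P$ restricts non-trivially to $H^{n-1}(M)$. The complement of the completion of $D$ is $\wh V$, where $V$ is $W$ with a subcritical handle attached. Every symplectomorphism of $\wh W$ is exact, since $W$ is simply connected. So one taking $C$ to $D$ would produce a closed exact Lagrangian $M'\subset\wh V$ for which $H^{n-1}(V)\to H^{n-1}(M')$ is non-zero.

To exclude this we use three standard facts about symplectic cohomology. The canonical maps $H^*\to SH^*$ commute with Viterbo restriction to Liouville subdomains. For a cotangent bundle the canonical map corresponds to the inclusion of constant loops and is injective; for these two facts see \cite{Vi99,Ri13}. Finally, the restriction $SH^*(V)\to SH^*(W)$ is an isomorphism \cite{Ci02}. Since $H^{n-1}(W)=0$, the first and third facts show that $H^{n-1}(V)\to SH^*(V)$ is zero. Restricting to a neighborhood $D^*M'$ and using the second fact, we see that $H^{n-1}(V)\to H^{n-1}(M')$ is zero. This is a contradiction.
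\end{proof}

\begin{remark}\label{rem:semi}
Proposition 6.6 of \cite{EGL} asserts that a semi-flexible disc which is smoothly isotopic into the boundary is small. The example shows that the smooth isotopy must be required to stay in the flexible part of the ambient manifold; the isotopy given by $P$ passes through $M$. With this requirement the assertion is the case $L=D^n$ of Theorem~\ref{thm:main}, applied to the flexible part.
\end{remark}

\end{document}
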